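\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact direction reversing waves in the periodic\\ Fermi-Pasta-Ulam chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the periodic Fermi-Pasta-Ulam chain with quartic potential and an even number $n\geq 6$ of particles. Rink discovered that its fourth order normal form has heteroclinic connections between waves that travel in opposite directions. We prove that direction reversal occurs in the chain itself, and we control it for all time. There are exact solutions that reverse any prescribed finite or infinite number of times, with arbitrarily long waiting times. Those that reverse finitely often are asymptotically quasiperiodic in the past and in the future. The solutions exist at every sufficiently small energy if $n\geq 10$, and at a set of small energies of density one if $n=6$ or $8$. The main step is a computation of the sixth order normal form, which shows that a weak background wave splits the connections transversally, for every $n$ and every admissible wave number.
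\end{abstract}

\section{Introduction}
The periodic Fermi-Pasta-Ulam (FPU) chain \cite{FPU} is a ring of $n$ equal masses joined by nonlinear springs. We take the Hamiltonian
\begin{equation}\label{fpu}
H=\sum_{l\in\mathbb Z/n\mathbb Z}\frac12p_l^2+W(q_{l+1}-q_l)\ ,\qquad W(x)=\frac12x^2+\frac14x^4\ ,
\end{equation}
with $n\geq6$ even and with zero total momentum. We write $\tilde k=\frac n2-k$.

The fourth order normal form of (\ref{fpu}) is integrable \cite{Rink1}. In \cite{Rink2}, Rink showed that for each $\frac n{12}<j<\frac n4$ it has a doubly pinched torus. This is a family of heteroclinic orbits along which two travelling waves, with wave numbers $j$ and $\tj$ and with equal actions, turn around together. He also saw such reversals in simulations of (\ref{fpu}). He expected that in the true chain the coinciding stable and unstable manifolds would split. Henrici and Kappeler \cite{HK} extended the analysis of the truncated normal form to general potentials. The persistence of the monodromy of regular tori under perturbation is treated in \cite{Rink3} and \cite{BCFT}. A recent survey of rigorous work on the periodic chain is \cite{BCM}.

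An orbit of the normal form approximates a solution of (\ref{fpu}) for a finite time only. As far as we know, it has remained open whether the chain has a solution that travels one way in the infinite past and the other way in the infinite future. We show that it does, near every one of Rink's doubly pinched tori. In fact the number of reversals can be prescribed at will, and the waiting times between them can be made as long as one likes. The precise statement is Theorem \ref{main}. Most of these motions do not exist in the fourth order normal form. There the direction of a wave obeys an equation with one degree of freedom, so it changes periodically or at most twice.

The proof has three parts. First we add a weak background wave, in general with wave numbers $2j$ and $\frac n2-2j$, and show that the sixth order terms split the connection. This comes down to the fact that the polynomial $4D^4-3D^2+1$ has no real zeros, together with two special cases. Next we show that many of the surviving connections begin and end on KAM tori. Finally we glue connections together. A volume argument keeps the ends on KAM tori, so we never need transversality of the whiskers of individual tori.

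Several ideas come from elsewhere. The role of six-wave interactions in the chain was stressed in \cite{OVPL}. Transverse connections in resonant normal forms were used in \cite{GGMP} to produce irregular energy exchange in PDEs over long finite times. We use the scattering map of \cite{DLS}. Our gluing argument is close to those of \cite{GLS} and \cite{GT}, and the idea of combining the scattering map with recurrence is from \cite{GLS}.

\section{Phonons and the main result}
Let $\omega_k=2|\sin(k\pi/n)|$ and $\hat q_k=n^{-1/2}\sum_lq_le^{-2\pi ikl/n}$, and define $\hat p_k$ likewise. The travelling phonons are
$$z_k=\frac{i e^{i\pi k/n}}{\sqrt2}\,(\omega_k\hat q_k+i\hat p_k)\ ,\qquad k=1,\dots,n-1\ .$$
From now on indices are taken modulo $n$. With $e_k=|z_k|^2$ and $b_k=z_k+\bar z_{-k}$ we have
\begin{equation}\label{P}
H=H_2+\frac3{8n}P\ ,\qquad H_2=\sum_ke_k\ ,\qquad P=\frac16\sum_{k_1+\dots+k_4\equiv0}b_{k_1}b_{k_2}b_{k_3}b_{k_4}\ .
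\end{equation}
The equations of motion are $\dot f=\{f,H\}$, where
$\{f,g\}=-i\sum_k\omega_k(\partial_{z_k}f\,\partial_{\bar z_k}g-\partial_{\bar z_k}f\,\partial_{z_k}g)$.
The Hamiltonian is invariant under the two antisymplectic involutions
$$R:z_k\mapsto\bar z_{-k}\ ,\qquad R':z_k\mapsto\bar z_k\ .$$
For $1\leq k<\frac n2$ we use the Hopf variables
$$\cH_k=\frac{e_k+e_{-k}}{\omega_k}\ ,\qquad u_k=\frac{e_k-e_{-k}}{\omega_k}\ ,\qquad Z_k=z_k\bar z_{-k}\ .$$
They satisfy $4|Z_k|^2=\omega_k^2(\cH_k^2-u_k^2)$. The wave with wave number $k$ travels to the right if $u_k=\cH_k$ and to the left if $u_k=-\cH_k$.

\begin{theorem}\label{main}
Let $n\geq6$ be even, let $\frac n{12}<j<\frac n4$ and let $\delta>0$. For $E>0$ put
$$h_E=\frac E{\omega_j+\omega_{\tj}}\ ,\qquad\lambda_E=\frac{3h_E}{2n}\sqrt{\omega_j^2\omega_{\tj}^2-1}\ .$$
The following holds for all sufficiently small $E$ if $n\geq10$, and for $E$ in a set of Lebesgue density one at $0$ if $n=6$ or $8$.

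Let $\mathcal S\subset\mathbb Z$ be any nonempty interval, finite or infinite, and let $L_i$ be any positive numbers. Then there are a solution of (\ref{fpu}) with energy $E$ and times $t_i$ $(i\in\mathcal S)$ with $t_{i+1}-t_i\geq L_i$, with these properties.
\begin{itemize}
\item[1.] For every $t\in\mathbb R$, with $t_i$ the nearest of these times,
$$|\cH_k(t)-h_E|+\big|u_k(t)-(-1)^ih_E\tanh\big(\lambda_E(t-t_i)\big)\big|\leq\delta h_E\qquad(k=j,\tj)\ ,$$
and the sum of the $e_k(t)$ with $k\neq\pm j,\pm\tj$ is at most $\delta E$.
\item[2.] If $\mathcal S$ has a largest element, the solution converges exponentially to a quasiperiodic solution as $t\to+\infty$. If $\mathcal S$ has a smallest element, the same holds as $t\to-\infty$.
\end{itemize}
If $n\geq10$, the waiting times $t_{i+1}-t_i$ can be prescribed exactly. They are chosen one after another, working outwards from a given index, and each need only exceed a bound that depends on the previous choices and on $n,j,\delta,E$.
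\end{theorem}

\noindent An admissible $j$ exists for every even $n\geq6$. The pairs $(n,j)=(16,3)$ and $(32,7)$, which were simulated in \cite{Rink2}, are included. We fix $n$ and $j$ for the rest of the paper.

\section{The normal form up to order six}
Replace $z$ by $(8n\eps/3)^{1/2}z$ and divide $H$ by $8n\eps/3$. This gives the Hamiltonian $H_2+\eps P$, with the same time. Write $P=\sum_\nu P_\nu$ with $\{P_\nu,H_2\}=-i\nu P_\nu$. By the classification of the quartic resonances in \cite{Rink1} (see also \cite{HK}), $P_0=2H_2^2+N$, where
\begin{equation}\label{N}
N=-\sum_ke_k^2+8\sum_{1\leq k<n/4}\Re(Z_kZ_{\tilde k})+2\Re(Z_{n/4}^2)\ .
\end{equation}
The last term is present only if $4$ divides $n$. (The quartic terms printed in \cite{Rink2} are those of $\frac3{8n}P_0$ divided by $6$.)

Apply the time $\eps$ flow of $S=\sum_{\nu\neq0}iP_\nu/\nu$, and then remove the nonresonant sextic terms in the same way. The transformation is $O(\eps)$-close to the identity and commutes with $R$ and $R'$. The new Hamiltonian is
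$$\hat H=H_2+\eps P_0+\eps^2Q+O(\eps^3)\ ,$$
where
\begin{equation}\label{Q}
Q=\frac12\sum_{\nu\neq0}\Big\{P_{-\nu},\frac{iP_\nu}\nu\Big\}=\sum_{\nu\neq0}\sum_k\frac{\omega_k}\nu\Big|\frac{\partial P_\nu}{\partial\bar z_k}\Big|^2\ .
\end{equation}
It is convenient to work with
\begin{equation}\label{G}
G=\eps^{-1}(\hat H-2\eps\hat H^2)=\eps^{-1}H_2+N+\eps(Q-4H_2P_0)+O(\eps^2)\ .
\end{equation}
This Hamiltonian has the same orbits as $\hat H$. Its time $\tau$ is given by $\eps t=(1-4\eps\hat H)\tau$.

To read off the coefficients of $Q$, give $z_k$ the label $(\pi k/n,\omega_k/2)\in\mathbb R/\pi\mathbb Z\times\mathbb R$ and give $\bar z_k$ the opposite label. Put
$$g(\alpha,\nu)=\frac{\sin^2\alpha}{\nu^2-\sin^2\alpha}\ ,$$
with $g=0$ if $\sin\alpha=0$ and $g=-\frac14$ if $\nu^2=\sin^2\alpha\neq0$. The six factors of a sextic monomial, regarded as distinct, can be split into two triples in ten ways. If all six labels add up to zero, we define the \emph{weight} of the monomial as the sum over these ten splittings of $g(\text{sum of the labels of one triple})$.

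\begin{lemma}\label{rule}
$Q$ contains only monomials whose labels add up to zero. The coefficient of such a monomial is $32$ times its weight, divided by the product of the factorials of its exponents.
\end{lemma}
\begin{proof}
Let $B_{k,\Omega}$ be the part of $\sum_{k_1+k_2+k_3\equiv k}b_{k_1}b_{k_2}b_{k_3}$ that oscillates as $e^{-i\Omega t}$ under the flow of $H_2$. Then $\partial P_\nu/\partial\bar z_k=\frac23B_{k,\nu+\omega_k}$, so
$$Q=\frac49\sum_k\sum_{\Omega\neq\omega_k}\frac{\omega_k}{\Omega-\omega_k}B_{k,\Omega}B_{-k,-\Omega}=\frac49\sum_{k,\Omega}g\Big(\frac{\pi k}n,\frac\Omega2\Big)B_{k,\Omega}B_{-k,-\Omega}\ .$$
In the second step we averaged the terms $(k,\Omega)$ and $(-k,-\Omega)$. Each splitting accounts for $2\cdot3!\cdot3!=72$ orderings of the six factors, and $\frac49\cdot72=32$.
\end{proof}

Consider a monomial in which the two labels $(\alpha,\pm\nu)$ occur twice each and the two labels $(\alpha',\pm\nu')$ once each. Four splittings keep the latter two together and six separate them. With $\sigma=2\alpha+\alpha'$, the weight is therefore
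$$4g(3\alpha,\nu)+4g(\sigma,\nu')+g(\sigma,\nu'+2\nu)+g(\sigma,\nu'-2\nu)\ .$$
Let $\vartheta=\pi j/n$ and $D=\cos2\vartheta\in(0,1)$. For $Z_j^2$ we have $\alpha=\vartheta$ and $4\nu^2=2(1-D)$. The third factor $\bar Z_{2j}$ gives $\sigma=0$. The third factor $Z_{n/2-2j}$ gives $\sigma=\frac\pi2$ and $\nu'=D$. Since $\sin3\vartheta=(1+2D)\sin\vartheta$, the weights are
\begin{align}
Z_j^2\bar Z_{2j}&:\quad s_0(D)=-4-\frac1{D(1+D)}\ ,\label{s0}\\
Z_j^2Z_{n/2-2j}&:\quad s_1(D)=s_0(D)-\frac4{1-D^2}+\frac{2(1-D)}{(1-D)^3-8D^2}\ .\label{s1}
\end{align}
Replacing $Z_j^2$ by $\bar Z_{\tj}^2$ changes $\alpha$ to $\vartheta-\frac\pi2$ and gives the weights $s_0(-D)$ and $s_1(-D)$. We use $s_1$ only at $\pm\frac12$ and $\pm\frac1{\sqrt2}$, where its denominators are nonzero.

\section{Uncoupled blocks and action variables}
The Hamiltonian $N$ is a sum of uncoupled blocks. We need nondegenerate action variables in an open cone of each block.

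The mode $\frac n2$ has the Hamiltonian $-e_{n/2}^2$. For the modes $\pm\frac n4$, put $z'_\pm=(z_{n/4}\pm z_{-n/4})/\sqrt2$. Their Hamiltonian is $-4|z'_+|^2|z'_-|^2$. Both Hamiltonians are nondegenerate quadratic forms in the actions.

The remaining blocks consist of four modes $k,-k,\tilde k,-\tilde k$, which we number $1,2,3,4$. We write $\omega,h,u,Z$ for $\omega_k,\cH_k,u_k,Z_k$, and add a tilde for $\tilde k$. Note that $\omega^2+\tilde\omega^2=4$. The Hamiltonian of the block is
\begin{equation}\label{K}
N_b=K-\omega^2h^2-\tilde\omega^2\tilde h^2\ ,\qquad K=2|Z|^2+2|\tilde Z|^2+8\Re(Z\tilde Z)\ .
\end{equation}
The functions $h$, $\tilde h$, $\cI=u-\tilde u$ and $K$ commute, and
\begin{equation}\label{eom}
\dot Z=2i\omega^2u\,(Z+2\bar{\tilde Z})\ ,\qquad\dot{\tilde Z}=2i\tilde\omega^2\tilde u\,(\tilde Z+2\bar Z)\ ,\qquad\dot u=\dot{\tilde u}=-16\Im(Z\tilde Z)\ .
\end{equation}

Fix $(h,\tilde h,\cI)$ in the convex cone $h,\tilde h>0$, $|\cI|<h+\tilde h$, and reduce by the flows of these three functions. Coordinates on the reduced surface are $u$ and $\phi=\arg(Z\tilde Z)$. On the line $\phi=0$ the function $K$ has negative second derivative in $u$, because a geometric mean of positive concave functions is concave. Its maximum is not at an endpoint: there either its inward slope is $+\infty$, or $K=0$ while $K>0$ in the interior. So $N_b$ has a unique maximum on the reduced surface, and this maximum is nondegenerate.

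Let $2\pi J$ be the area enclosed by a level curve around the maximum. By the analytic Morse lemma, $N_b=\cN_b(h,\tilde h,\cI,J)$ with $\cN_b$ analytic on a connected conic neighbourhood of $J=0$. It is homogeneous of degree two, and it is even in $\cI$ because of the reflection $z_k\mapsto z_{-k}$. For $J>0$ its four arguments are action variables, up to a constant linear change. The corresponding tori are invariant under $R'$, which sends $\phi$ to $-\phi$.

\begin{lemma}\label{twist}
The Hessian of $\cN_b$ is invertible on an open dense set. If $\ell$ is a constant vector and $\partial_\ell\cN_b=c\,(\omega h+\tilde\omega\tilde h)$ on some open set, then $c=0$ and $\ell=0$.
\end{lemma}
\begin{proof}
We may take $k<\frac n4$, so that $\rho=\tilde\omega/\omega>1$. We look at the region where $X=e_1+e_2$ is of order one and $e_2,e_3,e_4$ are of a small order $\eta$. Reducing by $X$, we set $z_1=\sqrt{X-e_2}$ and obtain
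$$N_b=-X^2+2Xe_2+8\sqrt X\,\Re(z_2\bar z_3z_4)-2e_2^2-e_3^2-e_4^2+O(\eta^{5/2})\ .$$
The cubic term has the frequencies $\pm2X\omega$ under the flow of $2Xe_2$. We remove it by averaging. Formula (\ref{Q}), applied to this term, gives
\begin{equation}\label{limit}
N_b=-e_1^2-e_2^2-e_3^2-e_4^2-8e_3e_4-8\rho\,e_2(e_3-e_4)+O(\eta^{5/2})\ .
\end{equation}
After the scaling of $z_2,z_3,z_4$ by $\sqrt\eta$, the function $(N_b+X^2)/\eta$ is an analytic perturbation of $2Xe_2$, with parameter $\sqrt\eta$. On the reduced surface $2Xe_2$ has a nondegenerate maximum at $z_3=0$, with action $e_3/\tilde\omega$. Hence (\ref{limit}) is the expansion of $\cN_b$, if we define the $e_i$ as linear functions of the actions by setting $e_3=\tilde\omega J$. The remainder is analytic in $X$ and the scaled actions, so it contributes $O(\sqrt\eta)$ to the Hessian. In the variables $e_i$ the Hessian thus tends to
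$$-2\begin{pmatrix}1&0&0&0\\0&1&4\rho&-4\rho\\0&4\rho&1&4\\0&-4\rho&4&1\end{pmatrix}\ ,$$
which has determinant $-16(15+160\rho^2)\neq0$. The first claim follows by analyticity.

If the identity in the second claim holds on an open set, it holds everywhere. By the first claim, $c$ determines $\ell$. So $\ell$ is invariant under $\cI\mapsto-\cI$, that is, $\partial_\ell\cI=0$. Put $\ell_i=\partial_\ell e_i$. The above matrix maps $(\ell_i)$ to $(c,c,c,c)$. Hence
$$\ell_1-\ell_2=4\rho(\ell_3-\ell_4)\ ,\qquad8\rho\ell_2=3(\ell_3-\ell_4)\ ,\qquad\partial_\ell\cI=(4\rho^2-1)(\ell_3-\ell_4)/\tilde\omega\ .$$
Therefore $\ell_3=\ell_4$ and $\ell_1=\ell_2=0$. This gives $c=0$ and then $\ell=0$.
\end{proof}

\section{Travelling waves and the pinched torus}
From now on, the notation of (\ref{K}) refers to the block of the modes $\pm j,\pm\tj$. All other modes form the \emph{background}. We call a background \emph{regular} if each of its blocks lies on one of the Liouville tori just described, at a point where the Hessian is invertible. Regular backgrounds form an open set, which is invariant under the scaling of each block separately.

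The travelling waves form the $N$-invariant manifolds
$$\Lambda^0_\pm=\{z_{\mp j}=z_{\mp\tj}=0\}\ .$$
We consider them near $h=\tilde h=1$. The assumption on $j$ means that $\omega\tilde\omega=2\sin2\vartheta>1$. Put
$$\lambda=4\sqrt{\omega^2\tilde\omega^2-1}\ ,\qquad y=\frac{-1+i\lambda/4}{\omega^2}\ .$$
Then $y$ is not real and $|y|^2=\tilde\omega^2/\omega^2=(1+D)/(1-D)$. At $h=\tilde h=1$, the linearisation of (\ref{eom}) at $\Lambda^0_\pm$ has the eigenvalues $\pm\lambda\pm i(\omega^2-\tilde\omega^2)$. Substitution in (\ref{eom}) shows that
\begin{equation}\label{het}
u=\tilde u=\tanh\lambda\tau\ ,\qquad Z=\frac\omega2e^{i\psi}(\cosh\lambda\tau)^{-1+i(\omega^2-\tilde\omega^2)/\lambda}\ ,\qquad\bar{\tilde Z}=yZ
\end{equation}
is a solution for every angle $\psi$. This is the doubly pinched torus of \cite{Rink2}. Its scaled copies, with arbitrary background, fill a manifold $\mathcal X$ of orbits from $\Lambda^0_-$ to $\Lambda^0_+$. Euler's beta integral $\int_{\mathbb R}(\cosh\tau)^{-w}d\tau=B(\frac w2,\frac12)$ has no zeros for $\Re w>0$, so
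\begin{equation}\label{beta}
\int_{\mathbb R}Z^2\,d\tau\neq0\ ,\qquad\int_{\mathbb R}Z^3\,d\tau\neq0\ .
\end{equation}

Define
$$F_1^\pm=\tfrac12\big(\cI\mp(h-\tilde h)\big)\ ,\qquad F_2^\pm=K\ .$$
These functions commute with each other, with $H_2$ and with $N$. The two functions $F_a^\pm$ vanish on $\Lambda^0_\pm$ together with their differentials. On Hopf variables, both flows of $F_1^\pm$ act as $-\partial_\psi$. At a point of $\mathcal X$ the differentials of $F_1^+,F_1^-,K$ are independent, because $\partial_\phi K\neq0$. Counting dimensions, we find that near such a point
$$W^s(\Lambda^0_+)=\{F_1^+=F_2^+=0\}\ ,\qquad W^u(\Lambda_-^0)=\{F_1^-=F_2^-=0\}\ .$$

Near a regular background, let $I\in\mathbb R^{n-3}$ consist of $h$, $\tilde h$ and the actions of the background. These are action variables on $\Lambda^0_\pm$. There $H_2=\varpi\cdot I$ for a constant vector $\varpi$, and
$$N=\cN(I)=-\omega^2h^2-\tilde\omega^2\tilde h^2+\sum_{\text{background}}\cN_b\ .$$
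Given a point $I_*$ with $h=\tilde h=1$, let $\Sigma$ be the affine space $\{h=\tilde h\}$ if $n\leq8$, and $\{h=\tilde h,\ \varpi\cdot I=\varpi\cdot I_*\}$ if $n\geq10$. Let $\ell_*$ be the vector with $\partial_{\ell_*}=\omega^{-2}\partial_h-\tilde\omega^{-2}\partial_{\tilde h}$. It satisfies
\begin{equation}\label{lstar}
\partial_{\ell_*}\cN=-2(h-\tilde h)\ ,\qquad\varpi\cdot\ell_*=\omega^{-1}-\tilde\omega^{-1}\neq0\ .
\end{equation}

\begin{lemma}\label{slice}
If $\partial_\ell\cN$ is constant on $\Sigma$ near $I_*$, then $\ell$ is a multiple of $\ell_*$.
\end{lemma}
\begin{proof}
By homogeneity, $\partial_\ell\cN=cH_2$ on an open part of $\{h=\tilde h\}$, with $c=0$ if $n\leq8$. The blocks depend on separate variables and are homogeneous, so this identity holds block by block. If $n\geq10$, the background contains a block of four modes, and Lemma \ref{twist} gives $c=0$ again. The background Hessians are invertible, so $\ell$ has no background component. The remaining equation says that $\ell$ is a multiple of $\ell_*$.
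\end{proof}

\section{Splitting of the pinched torus}
At points of $\mathcal X$ with small background we define the Melnikov function $M$ and the $2\times2$ matrix $\cM$ by
$$M=\int_{\mathbb R}\{K,Q\}\,d\tau\ ,\qquad\cM_{ab}=\int_{\mathbb R}\{F_a^+,\{F_b^-,Q\}\}\,d\tau\ .$$
The integrals are taken along the flow of $N$. The two brackets can be interchanged, so all integrands vanish on both $\Lambda^0_+$ and $\Lambda^0_-$. Hence the integrals converge exponentially. They are continuous and constant along orbits. The derivative of $M$ along the flow of $F_a^+$ is $-\cM_{a2}$.

\begin{proposition}\label{melnikov}
There are points $z_*\in\mathcal X$ with $h=\tilde h=1$, $u=0$ and an arbitrarily small regular background, at which $M=0$ and $\det\cM\neq0$.
\end{proposition}

It suffices to find such points for which the background is only a limit of regular ones. Indeed, one of the $\cM_{a2}$ is then nonzero, so $M$ changes sign along the flow of $F_a^+$. It therefore has a nearby zero for every nearby background, and we can move this zero to $u=0$ with the flow of $N$.

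We excite just one background block, so that only the restriction of $Q$ to two blocks matters. We take $z_*$ in the fixed point set of $R$. There $u_k=0$ and $Z_k=z_k^2$ for all $k$, so every value of $\psi$ is available. Since $K$, $N$ and $Q$ are $R$-invariant, $M\circ R=-M$. Thus $M(z_*)=0$, and it remains to arrange that $\det\cM\neq0$.

Let $m$ be the order of $2j$ in $\mathbb Z/n\mathbb Z$. Then $m=3$ if $\vartheta=\frac\pi6$, $m=4$ if $\vartheta=\frac\pi8$, and $m\geq5$ otherwise. We treat these cases in turn, starting with the last.

\subsection{The general case}
Let $m\geq5$. We excite the block with wave numbers $k=2j$ and $\tilde k$.

The four frequencies involved are twice $\sin\vartheta,\cos\vartheta,\sin2\vartheta,\cos2\vartheta$. They are rationally independent. For a relation would make $e^{i\vartheta}$ a root of a nonzero polynomial over $\mathbb Q(i)$, of degree at most four and without quadratic term. The field $\mathbb Q(i,e^{i\vartheta})$ would then be the cyclotomic field of order $4,8,12,16,20$ or $24$. In the range $\frac\pi{12}<\vartheta<\frac\pi4$, with $m\geq5$, this leaves $\vartheta=\frac\pi{10}$ and $\vartheta=\frac\pi5$. In these cases $e^{i\vartheta}$ is a power of $i$ times a primitive fifth root of unity. Its minimal polynomial over $\mathbb Q(i)$ has degree four and no zero coefficients, which is a contradiction.

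So the restriction of $Q$ is a cubic polynomial in the Hopf variables. In particular $M$ depends on these variables only. As $M=0$ for every $\psi$, we have $\cM_{12}=0$. The entries $\cM_{11}$ and $\cM_{22}$ are trigonometric polynomials in $\psi$. We show that both have a nonzero harmonic $e^{2i\psi}$. Then $\det\cM\neq0$ for all but finitely many $\psi$.

The factors $Z_j$ and $\bar Z_{\tj}$ carry wave number $2j$, and the total wave number of a monomial of $Q$ is zero modulo $n$. So a monomial proportional to $e^{2i\psi}$ consists of two such factors and one factor $\bar Z_k$ or $Z_{\tilde k}$. Along (\ref{het}), these monomials add up to
$$Z^2Y\ ,\qquad Y=C_0\bar Z_k+C_1Z_{\tilde k}\ .$$
By Lemma \ref{rule}, $C_0=8s_0(D)+c\,y+8s_0(-D)y^2$ for some real $c$. Because $y$ is not real, for real $c_0,c_1,c_2$ we have
\begin{equation}\label{test}
c_0+c_1y+c_2y^2=0\quad\Longrightarrow\quad(1-D)c_0=(1+D)c_2\ .
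\end{equation}
But (\ref{s0}) gives
$$(1-D)s_0(D)-(1+D)s_0(-D)=-\frac{2\,(4D^4-3D^2+1)}{D(1-D^2)}\ ,$$
which has no real zeros. Hence $C_0\neq0$.

At a background with $u_k=u_{\tilde k}=0$, the equations (\ref{eom}) for that block give
$$\ddot Y=-32i\,\Im(Z_kZ_{\tilde k})\,\Big(C_1\omega_{\tilde k}^2(Z_{\tilde k}+2\bar Z_k)-C_0\omega_k^2(\bar Z_k+2Z_{\tilde k})\Big)\ .$$
So $Y\neq0$ and $\ddot Y\neq0$ for an open dense set of $(Z_k,Z_{\tilde k})\in\mathbb C^2$. The points with $Z_kZ_{\tilde k}>0$ have $J=0$. We choose our background near one of them, so that it is a limit of regular ones. Now multiply it by $\sqrt\eta$, which replaces $Y(\tau)$ by $\eta Y(\eta\tau)$. The harmonics $e^{2i\psi}$ of $\cM_{11}$ and $\cM_{22}$ are
$$-4\eta\int Z^2\,Y(\eta\tau)\,d\tau\qquad\text{and}\qquad\eta\int\frac{d^2(Z^2)}{d\tau^2}\,Y(\eta\tau)\,d\tau=\eta^3\int Z^2\,\ddot Y(\eta\tau)\,d\tau\ .$$
By (\ref{beta}) and dominated convergence, both are nonzero for small $\eta>0$.

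\subsection{The case $j=n/8$}
We excite the modes $\pm k$ with $k=2j=\frac n4$. The numbers $\sin\frac\pi8,\cos\frac\pi8,\sin\frac\pi4$ are rationally independent. So the previous argument applies, with $Y=C_0\bar Z_k+C_1Z_k$, once we can arrange that $Y\neq0$ and $\ddot Y\neq0$.

In this block $\Re Z_k=\frac12(|z'_+|^2-|z'_-|^2)$ is constant, while $\Im Z_k=\Im(z'_-\bar z'_+)$ oscillates harmonically with frequency $8\omega_k|\Re Z_k|$. So it suffices that $C_1\neq C_0$. For $D^2=\frac12$, formula (\ref{s1}) gives
$$(1-D)\big(s_1(D)-s_0(D)\big)=\frac{116D-156}{31}\ .$$
This takes different values at $D=\pm1/\sqrt2$. Hence $C_1\neq C_0$ by (\ref{test}).

\subsection{The case $j=n/6$}
Here $2j=\tj$, $\omega=1$, $\tilde\omega=\sqrt3$ and $y^2+2y+3=0$. We excite the mode $\frac n2$, which has frequency $2$, and start with $z_{n/2}=\sqrt\eta$. Under the flow of $N$ we have $z_{n/2}=\sqrt\eta\,e^{4i\eta\tau}$. The condition on the labels shows that the restriction of $Q$ is
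$$Q_0+c_*\big(w\,\bar z_{n/2}^2+\bar w\,z_{n/2}^2\big)\ ,\qquad w=(z_jz_{-j})^2\ ,$$
where $Q_0$ is a polynomial in $e_{n/2}$ and the Hopf variables of $j$ and $\tj$.

The weights of $Z_j^3$, $Z_j^2\bar Z_{\tj}$, $Z_j\bar Z_{\tj}^2$ and $\bar Z_{\tj}^3$ are
$$s_1(\tfrac12)=-\tfrac{56}5\ ,\qquad s_0(\tfrac12)=-\tfrac{16}3\ ,\qquad s_1(-\tfrac12)=-\tfrac{104}{33}\ ,\qquad s_0(-\tfrac12)=0\ .$$
So the harmonic $e^{3i\psi}$ of $Q_0$ is $-\frac89\big(\frac{56}5+48y+\frac{312}{11}y^2\big)Z^3$. The bracket has imaginary part $-\frac{96}{11}\Im y\neq0$. By (\ref{beta}) we can fix $\psi$ so that $\cM_{11}$ has a nonzero limit as $\eta\to0$.

To the other three entries, $Q_0$ contributes integrals of total derivatives of functions that vanish on $\Lambda^0_\pm$. These integrals are zero, so $\cM_{12}$ and $\cM_{21}$ are $O(\eta)$. The weight of $\bar wz_{n/2}^2$ is
$$4g(\tfrac\pi2,0)+4g(\tfrac\pi6,\tfrac32)+2g(\tfrac\pi6,0)=-4+\tfrac12-2\ ,$$
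so $c_*=-22$. Along (\ref{het}) we have $\dot z_j=2i(e_j-2ye_{-j})z_j$ and $\dot z_{-j}=2i(e_{-j}-2\bar ye_j)z_{-j}$. Therefore $w=\frac14e^{12i\tau}\cosh^{-2}\lambda\tau$. By (\ref{K}), the vector field of $K$ acts on $w$ and on $\{w,K\}$ as $\frac d{d\tau}-8i$. Integration by parts gives
$$\cM_{22}=-32\,c_*\eta\int\frac{\cos12\tau}{\cosh^2\lambda\tau}\,d\tau+O(\eta^2)=-\frac{384\,\pi\,c_*\,\eta}{\lambda^2\sinh(6\pi/\lambda)}+O(\eta^2)\ .$$
Thus $\det\cM\neq0$ for small $\eta>0$. This completes the proof of Proposition \ref{melnikov}.

\section{One reversal in the chain}
Fix $z_*$ as in Proposition \ref{melnikov}, with a background that is small compared to $\delta$. Put $I_*=I(z_*)$ and $E_*=H_2(z_*)$. By Lemma \ref{slice}, formula (\ref{lstar}), analyticity and compactness, there are an integer $r$, a number $c>0$ and a small ball $\mathcal D$ around $I_*$ such that every unit vector $\ell$ satisfies
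\begin{equation}\label{type}
|\varpi\cdot\ell|\geq c\qquad\text{or}\qquad\max_{1\leq|\alpha|\leq r}\big|\partial^\alpha(\partial_\ell\cN|_\Sigma)\big|\geq c\ \text{ on }\Sigma\cap\mathcal D\ .
\end{equation}
If $n\geq10$, no $\partial_\ell\cN$ is constant on the hyperplane $\{\varpi\cdot I=E_*\}$. We may then also assume that the second alternative holds on this hyperplane for all $\ell$. We take $\mathcal D$ small compared to $\delta$. All estimates in this section hold with any fixed number of derivatives, provided that $\eps$ is small.

\subsection{The hyperbolic manifolds persist}
In (\ref{G}), multiply all terms other than $\eps^{-1}H_2+N$ by a cut-off function of $I$ that is $1$ near $I_*$ and $0$ near $\partial\mathcal D$. We keep the name $G$ and denote the flow by $\varphi^\tau$. The compact region $\{I\in\mathcal D\}$ is now invariant, and $G$ is still $R'$-invariant. The orbits that we construct stay where the cut-off is $1$, so they are solutions of the chain.

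In this region $\Lambda_\pm^0\cong\mathbb T^{n-3}\times\mathcal D$. Tangent vectors grow at most linearly, while the normal exponents have real parts close to $\pm\lambda$. The theory of normal hyperbolicity \cite{Fenichel}, \cite{HPS} says the following about such a manifold. It persists uniquely under small perturbations, with any given finite smoothness. So do its stable and unstable manifolds and the projections $\pi^s,\pi^u$ along their strong fibres, and all of these depend smoothly on the perturbation.

Because of the large term $\eps^{-1}H_2$, we apply this in two steps. First we use only the terms of order $1$ and $\eps$ in (\ref{G}). They commute with $H_2$. By uniqueness, the resulting manifolds and fibrations are invariant under the flow of $H_2$, so they do not change when $\eps^{-1}H_2$ is added. Then we add the remainder. In the frame that rotates with $\eps^{-1}H_2$, one sees that it changes the time one map by $O(\eps^2)$. The rotations lie in a compact group of isometries, so all constants are uniform in $\eps$, and the manifolds and fibrations move by $O(\eps^2)$.

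We obtain symplectic manifolds $\Lambda_\pm$ which, by uniqueness, are invariant under $\varphi^\tau$ and $R'$. Their normal rates are at least $a=\lambda/2$. The first two derivatives of $\varphi^\tau|_{\Lambda_\pm}$ are $O(e^{\kappa|\tau|})$, with $\kappa=a/100$.

\subsection{A heteroclinic channel}
Following \cite{DLS}, we call a piece $\Gamma$ of a transverse intersection $W^u(\Lambda)\cap W^s(\Lambda')$ a \emph{channel} if $\pi^u$ and $\pi^s$ map it diffeomorphically onto open sets. Here $\Lambda,\Lambda'\in\{\Lambda_+,\Lambda_-\}$. The flow preserves the symplectic form and contracts the stable fibres. So these fibres are the characteristics of $W^s$, and likewise for $W^u$. It follows that the scattering map $\pi^s\circ(\pi^u|_\Gamma)^{-1}$ is symplectic \cite{DLS}. It also preserves the energy.

Near $z_*$, the manifolds $W^s(\Lambda_+)$ and $W^u(\Lambda_-)$ are given by equations $f_1^+=f_2^+=0$ and $f_1^-=f_2^-=0$, with
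$$f_b^\pm=F_b^\pm\pm\eps m_b^\pm+O(\eps^2)\ .$$
Invariance determines the derivative of $m_b^\pm$ along the unperturbed manifold. Moreover $m_b^\pm$ tends to zero at $\Lambda^0_\pm$, since $dF_b^\pm$ vanishes there. The term $H_2P_0$ commutes with $F_b^\pm$. So on the unperturbed manifolds
$$m_b^+=\int_0^\infty\{F_b^+,Q\}\,d\tau\ ,\qquad m_b^-=\int_{-\infty}^0\{F_b^-,Q\}\,d\tau\ .$$
The intersection $\Gamma_\eps$ is given by $f_1^+=f_1^-=f_2^+=(f_2^+-f_2^-)/\eps=0$. As $\eps\to0$, these equations become $F_1^+=F_1^-=K=M=0$. At $z_*$, the function $M$ has a nonzero derivative along one of the flows of $F_1^+,F_2^+$, and these flows preserve $\mathcal X$ and $I$. By the implicit function theorem, $\Gamma_\eps$ converges smoothly to a piece $\Gamma_0$ of $\{M=0\}\subset\mathcal X$. Furthermore, $I:\Gamma_0\to\{h=\tilde h\}$ is a submersion.

On $\Gamma_\eps$ we have
$$\{f_b^+,f_{b'}^-\}=\eps\{m_b^+,F_{b'}^-\}-\eps\{F_b^+,m_{b'}^-\}+O(\eps^2)=-\eps\cM_{bb'}+O(\eps^2)\ .$$
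This matrix is invertible. The vector fields of the $f_b^+$ span the stable fibres and those of the $f_b^-$ span the unstable fibres. So the stable fibres are transverse to $W^u(\Lambda_-)$ and the unstable fibres are transverse to $W^s(\Lambda_+)$. Hence every point of $\Gamma_\eps$ has a neighbourhood in $\Gamma_\eps$ that is a channel.

\subsection{KAM tori at both ends}
We construct Darboux coordinates $(\theta,I)$ on $\Lambda_\pm$ by Moser's deformation argument, in the same two steps. In the first step we work equivariantly for the flow of $H_2$, so that $H_2$ remains $\varpi\cdot I$ up to a constant. The second step is a correction of order $\eps^2$. Thus, up to a constant,
$$G|_{\Lambda_\pm}=\eps^{-1}\varpi\cdot I+\cN(I)+O(\eps)\ .$$
Call $\Omega$ Diophantine if $|k\cdot\Omega|\geq\gamma|k|^{-rn}$ for all nonzero $k\in\mathbb Z^{n-3}$. We use P\"oschel's KAM theorem \cite{Poschel} in the following form.

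\medskip\noindent
{\it Let an analytic integrable Hamiltonian have an invertible Hessian near $I_*$, and fix $\gamma$ and $r$. Add a perturbation that tends to zero in a sufficiently high $C^s$ norm. Then near $I=I_*$ there is a map $\Omega(\theta,I)$ whose $C^{r+1}$ distance to the unperturbed frequency map tends to zero, with this property: each Diophantine level set of $\Omega$ is an invariant Lagrangian torus, on which the flow is linear with frequency $\Omega$. The linearising angles depend continuously on the torus.}

\medskip\noindent
The constants in this theorem depend on the integrable Hamiltonian only through its domain of analyticity and through bounds on its Hessian and the inverse of its Hessian. They are not affected by the linear term $\eps^{-1}\varpi\cdot I$. We obtain maps $\Omega_\pm=\eps^{-1}\varpi+\nabla\cN(I)+o(1)$ and compact unions of KAM tori $\cC_\pm\subset\Lambda_\pm$.

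\begin{lemma}\label{sym}
$R'$ maps each of these KAM tori to itself.
\end{lemma}
\begin{proof}
On $\Lambda_\pm^0$, the map $R'$ is antisymplectic and preserves $I$. So it has the form $\theta\mapsto\theta_0(I)-\theta$. Hence a KAM torus and its image are both Lagrangian graphs over $\theta$. The map $R'$ changes the sign of the homology classes, and also the sign of the Liouville form $\sum_k\omega_k^{-1}\Im(\bar z_kdz_k)$. So the two graphs have the same periods. They therefore differ by the differential of a function on the torus, and they intersect. Both are minimal sets of the flow, so they coincide.
\end{proof}

Fix an energy level and let $\mu$ be the Liouville measure on its intersection with $\Lambda_\pm$. This measure is preserved by the flow, by $R'$ and by all scattering maps. A \emph{bridge} is a compact subset $B$ of a channel, contained in the energy level, such that $\pi^uB$ and $\pi^sB$ lie in $\cC_+\cup\cC_-$ and have positive measure $\mu$.

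\begin{proposition}\label{one}
If $n\geq10$, then $\Gamma_\eps$ contains a bridge $B^\uparrow$ in the level $\hat H=E_*$ for all small $\eps$. If $n\leq8$, this is true for a set of levels whose relative measure in a fixed interval around $E_*$ tends to one as $\eps\to0$. Along the orbits of $B^\uparrow$, the quantities $|I-I_*|$, $|u-\tanh\lambda\tau|$ and $|\tilde u-\tanh\lambda\tau|$ are small compared to $\delta$ for all $\tau\in\mathbb R$.
\end{proposition}
\begin{proof}
Let $\Gamma'_\eps=\Gamma_\eps\cap\{\hat H=E_*\}$ if $n\geq10$, and $\Gamma'_\eps=\Gamma_\eps$ otherwise. It converges smoothly to a manifold that $I$ maps submersively into $\Sigma$. The unperturbed projections preserve $I$. So on $\Gamma'_\eps$, both $\Omega_+\circ\pi^s$ and $\Omega_-\circ\pi^u$ equal $\eps^{-1}\varpi+\nabla\cN(I)+o(1)$ in $C^{r+1}$.

Let $\Omega$ be either map, and apply (\ref{type}) to $\ell=k/|k|$. In the first case $|\ell\cdot\Omega|\geq1$ for small $\eps$. In the second case, the derivatives of $\ell\cdot\Omega$ of orders $1,\dots,r+1$ are bounded, and at each point one of order at most $r$ is bounded away from zero. For such a function, Pyartli's lemma \cite{Pyartli} says that the set $\{|\ell\cdot\Omega|\leq s\}$ has measure $O(s^{1/r})$, uniformly. Summing over $k$, we find that outside a set of measure $O(\gamma^{1/r})$ both projections of a point of $\Gamma'_\eps$ lie on KAM tori. For $n\geq10$ we fix a small $\gamma$. For $n\leq8$ we let $\gamma$ tend to zero sufficiently slowly with $\eps$ and use Fubini's theorem. In both cases, a small compact piece of positive measure of the remaining set is a bridge.

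On bounded time intervals the last claim follows from (\ref{het}), because $I$, $u$ and $\tilde u$ commute with $H_2$ and we may take $\Gamma_0$ small. For large $|\tau|$ it follows from the convergence to the KAM tori, which is uniform in $\eps$. In particular $I$ varies by only $o(1)$ along the whole orbit.
\end{proof}

The set $B^\downarrow=R'B^\uparrow$ is a bridge from $\Lambda_+$ to $\Lambda_-$. Along its orbits, $u$ and $\tilde u$ are close to $-\tanh\lambda\tau$. We have
\begin{equation}\label{feet}
\pi^uB^\downarrow=R'\pi^sB^\uparrow\ ,\qquad\pi^uB^\uparrow=R'\pi^sB^\downarrow\ .
\end{equation}

\section{Many reversals}
We now fix $\eps$ and the energy level. For a compact set $A\subset\cC_\pm$, let $f_A(x)$ be the Haar measure of the intersection of $A$ with the KAM torus through $x$. Lemma \ref{sym} and unique ergodicity give $f_{R'A}=f_A$.

\begin{lemma}\label{mix}
Let $A,A'\subset\cC_\pm$ be compact. As $T\to\infty$, $\mu(A\cap\varphi^{-T}A')$ tends to $\int f_Af_{A'}\,d\mu$ in the sense of Ces\`aro. If $n\geq10$, it does so in the ordinary sense.
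\end{lemma}
\begin{proof}
By unique ergodicity, $\mu|_{\cC_\pm}$ is the product of Haar measure in the linearising angles and a measure in $\Omega$. Expand the two indicator functions in Fourier series in the angles, with convergence in $L^2$. The term $k=0$ gives $\int f_Af_{A'}\,d\mu$. The other terms are integrals of bounded functions against $e^{iTk\cdot\Omega}d\mu$. Their Ces\`aro means tend to zero, because $k\cdot\Omega\neq0$.

Let $n\geq10$. By the remark after (\ref{type}), at every point of the energy level in $\Lambda_\pm$ some derivative of $k\cdot\Omega$ of order $1,\dots,r$ is nonzero. So the critical set of $k\cdot\Omega$ is covered by countably many hypersurfaces, and the distribution of $k\cdot\Omega$ is absolutely continuous. The Riemann-Lebesgue lemma now applies.
\end{proof}

\begin{lemma}\label{glue}
Let $B_1,B_2$ be bridges such that $A=\pi^sB_1$ and $A'=\pi^uB_2$ lie in the same manifold $\Lambda$. Put $A_T=A\cap\varphi^{-T}A'$ and let $c,\delta'>0$. For every sufficiently large $T$ with $\mu(A_T)\geq c$, there is a bridge $B$ with
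$$\pi^uB\subset\pi^uB_1\ ,\qquad\pi^sB\subset\pi^sB_2\ .$$
For each $z\in B$ there are $z'\in B_1$ and $z''\in B_2$ such that $\varphi^\tau z$ is $\delta'$-close to $\varphi^\tau z'$ for $\tau\leq\frac23T$, and to $\varphi^{\tau-T}z''$ for $\tau\geq\frac13T$.
\end{lemma}
\begin{proof}
\emph{Step 1: passage near $\Lambda$.} The stable and unstable bundles are trivial, because those of $\Lambda_\pm^0$ are invariant under a free torus action with contractible quotient. Straightening the invariant manifolds and their fibres gives coordinates $(x,\xi,\zeta)\in\Lambda\times\mathbb R^2\times\mathbb R^2$ in which
$$\dot x=V(x)+U(x,\xi,\zeta)[\xi,\zeta]\ ,\qquad\dot\xi=A^s(x,\xi,\zeta)\,\xi\ ,\qquad\dot\zeta=A^u(x,\xi,\zeta)\,\zeta\ .$$
Here $V$ generates $\varphi^\tau|_\Lambda$ and $U$ takes values in bilinear maps. We can arrange that $\langle A^sv,v\rangle\leq-a|v|^2$ and $\langle A^uv,v\rangle\geq a|v|^2$.

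We solve Shilnikov's boundary value problem
$$x(0)=x_0\ ,\qquad\xi(0)=\xi_0\ ,\qquad\zeta(T)=\zeta_T\ ,$$
with $|\xi_0|,|\zeta_T|\leq\varrho$ and $\varrho$ small. Write $x(\tau)=\varphi^\tau(x_0+v(\tau))$. Given functions $(v,\xi,\zeta)$ on $[0,T]$, insert them in $A^s$, in $A^u$ and in the right hand side of $\dot v=D\varphi^{-\tau}U[\xi,\zeta]$. Solving the resulting linear equations with the boundary values gives new functions. In the norm
$$\sup_\tau\ \max\big(e^{aT/2}|v|,\ e^{3a\tau/4}|\xi|,\ e^{3a(T-\tau)/4}|\zeta|\big)\ ,$$
this map preserves the ball of radius $\varrho$ for large $T$. Its Lipschitz constant is $O(\varrho)+O(Te^{2\kappa T-aT/4})$, and its derivatives with respect to the boundary values are $O(e^{\kappa T})$. So it has a unique fixed point. Moreover $\zeta(0)$, $\xi(T)$ and $v(\tau)$ are $O(e^{\kappa T-aT/2})$ in $C^1$, as functions of $(x_0,\xi_0,\zeta_T)$.

\emph{Step 2: matching.} Move $B_1$ forwards and $B_2$ backwards along the flow until they lie within distance $\varrho/2$ of $\Lambda$. This changes $T$ by a constant. By the channel property, the unstable manifold through $B_1$ is a graph $\xi=\Xi(x,\zeta)$ over a neighbourhood of $A\times\{0\}$. Similarly, the stable manifold through $B_2$ is a graph $\zeta=\Theta(x,\xi)$. For $x_0$ within distance $e^{-2\kappa T}$ of $A_T$, the point $x(T)$ is close to $A'$, and we solve
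$$\xi_0=\Xi(x_0,\zeta(0))\ ,\qquad\zeta_T=\Theta(x(T),\xi(T))\ .$$
By Step 1, the right hand side is a contraction in $(\xi_0,\zeta_T)$. The solution has derivative $O(e^{\kappa T})$ in $x_0$. Thus we obtain a family of connecting orbits, parametrised by $x_0$. A vector that is tangent to both the unstable and the stable manifold solves the linearised equations, so it is determined by its $x_0$-component. By a count of dimensions, the two manifolds meet transversally.

Let $S_1,S_2$ be the scattering maps of $B_1,B_2$. Write the two projections of the new orbit as $S_1^{-1}g_1(x_0)$ and $S_2\varphi^Tg_2(x_0)$. We would have $g_1=g_2=\mathrm{id}$ if $\zeta(0)$, $\xi(T)$ and $v(T)$ were zero. By the chain rule, $g_1$ and $g_2$ are $O(e^{-aT/3})$-close to the identity in $C^1$. Two points with the same image are therefore $O(e^{-aT/3})$-close. If they lie in the $\frac12e^{-2\kappa T}$-neighbourhood of $A_T$, they are joined by a segment in the domain, so they coincide. Hence the family over this neighbourhood is a channel. The map $\hat g=g_2\circ g_1^{-1}$ is defined and injective near $A_T$. It is a composition of scattering maps, their inverses and $\varphi^{-T}$, so it preserves the energy and $\mu$.

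\emph{Step 3: keeping both ends on KAM tori.} The set $\varphi^T\hat g(A_T)$ has measure at least $c$. It lies in the $O(e^{\kappa T-aT/3})$-neighbourhood of $A'$. Since $A'$ is compact, the part of this neighbourhood outside $A'$ has measure tending to zero. So for large $T$ the compact set
$$\{x\in A_T:\ \varphi^T\hat g(x)\in A'\}$$
has positive measure. The corresponding orbits form the bridge $B$.

Finally, let $z'\in B_1$ lie in the unstable fibre of $z\in B$, and let $z''\in B_2$ lie in the stable fibre of $\varphi^Tz$. Then $z'$ is exponentially close to $z$, and $z''$ is exponentially close to $\varphi^Tz$. This gives the required closeness for $\tau\leq T_1$ and for $\tau\geq T-T_1$, for any fixed $T_1$. In the rest of the stated ranges, the $\xi$ and $\zeta$ components of the orbits being compared are small if $T_1$ is large. Their $x$ components are exponentially close by Step 1.
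\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The energy of the chain is $E=\frac{8n\eps}3\hat H$. As $\eps$ varies, the levels of Proposition \ref{one} give all small $E$ if $n\geq10$, and a set of density one at $0$ if $n\leq8$. Fix such a level.

Assign $B^\uparrow$ to the even indices and $B^\downarrow$ to the odd ones. We start with one index of $\mathcal S$ and add neighbouring indices one at a time. Suppose that we have a bridge for a finite interval. Suppose also that its projections $\pi^u$ and $\pi^s$ are contained in those of the bridges assigned to the first and the last index, respectively.

To add an index on the right, let $A$ be the $\pi^s$-projection of this bridge and let $A'$ be the $\pi^u$-projection of the next assigned bridge. By (\ref{feet}) we have $R'A\subset A'$, so $f_{A'}\geq f_A$ and
$$\int f_Af_{A'}\,d\mu\geq\int f_A^2\,d\mu>0\ .$$
Lemmas \ref{mix} and \ref{glue} now give a longer bridge, which satisfies the same induction hypothesis. The new waiting time $T$ can be taken arbitrarily large. If $n\geq10$, every sufficiently large $T$ is allowed. An index on the left is added in the same way. We choose the numbers $\delta'$ of the successive steps with a very small sum. Then the estimates of Proposition \ref{one} hold around each reversal, with the appropriate sign, up to the midpoints between reversals and out to infinity at the two ends. In particular all orbits stay where the cut-off is $1$. For finite $\mathcal S$, any orbit of the last bridge converges exponentially at both ends to an orbit on a KAM torus.

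If $\mathcal S$ is infinite, take one orbit from each stage, with the same time origin. A subsequence converges locally uniformly to an orbit that satisfies the same estimates. Suppose that $\mathcal S$ has a smallest element. At a fixed early time, all these orbits lie in a compact part of the local unstable manifold, and their projections lie in the compact set $\cC_\pm$. So the same is true for the limit. A largest element is treated in the same way.

It remains to return to the original variables. The normalising transformation changes the scaled Hopf variables by $O(\eps)$. We have $h_E=\frac{8n\eps}3(1+s)$ and $\lambda_Et=(1+s')\lambda\tau$, where $s$ and $s'$ are small compared to $\delta$. Since $\tanh((1+s')x)-\tanh x=O(s')$ uniformly in $x\in\mathbb R$, the estimates of the theorem follow.
\end{proof}

\section{Conclusions and discussion}
The direction reversing waves of \cite{Rink2} have exact counterparts in the FPU chain, for every even $n\geq6$ and near every doubly pinched torus. In the presence of a weak background, the manifolds of left and right travelling waves are joined by a transverse intersection, with a splitting of first order in the energy. This splitting frees the waiting times from the constraints of the integrable normal form. A wave can reverse exactly three times, for instance, or keep reversing forever after longer and longer pauses.

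Our argument has some limits. The asymptotic states carry a background, which is as small as we wish relative to the two waves but is not zero. The energy threshold depends on $n$ and $\delta$, so the theorem says nothing about the thermodynamic limit or about the particular energies simulated in \cite{Rink2}. We do not know whether the exceptional energies for $n=6$ and $8$ really occur. It would also be interesting to treat potentials with a cubic term, starting from the heteroclinic connections of \cite{HK}. For these, resonances of order five have to be taken into account.

\end{document}
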